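\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\ol}{\overline{\ell}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ob}{\overline{b}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Extinction, propagation and front position for the FKPP equation on infinite random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
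Fan, Hu and Terlov found the speed of the FKPP wavefront on a symmetric random metric tree when the reaction rate $\beta$ is large. We treat every $\beta>0$ and locate the front to second order. Solutions die out if and only if $\beta\le\lambda_0$, where $\lambda_0$ is an explicit function of the smallest degree and the largest branch length. Above $\lambda_0$ the speed is given by a variational formula. There is a second critical rate $\beta_1>\lambda_0$. For $\beta\ge\beta_1$ the front has non-degenerate Gaussian fluctuations of order $\sqrt t$. For $\lambda_0<\beta<\beta_1$ it is driven by rare stretches of the tree and has a deterministic delay $t/(\ln t)^{2+o(1)}$, whose exact asymptotics we find under a mild regularity condition. The proofs use a Riccati recursion, sharp Lifshitz-type estimates and a stopped Feynman-Kac formula.
\end{abstract}

\textit{Keywords}: reaction-diffusion equations, wavefront propagation, random metric trees, Lifshitz tails, diffusion in random environment.

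\textit{2020 Mathematics Subject Classification}: 35K57, 35R02, 60J60, 60K37, 60F10.

\tableofcontents

\section{Introduction}

The FKPP equation
\begin{equation}\label{eq:fkpp}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+f(u)
\end{equation}
models a population that diffuses and grows. The standard example is $f(u)=\beta u(1-u)$, and $\beta=f'(0)$ is the \textit{reaction rate}. On the real line a localized population invades at speed $\sqrt{2\beta}$ for every $\beta>0$. On a tree the population is diluted at each vertex, and growth has to compete with this loss.

Fan, Hu and Terlov \cite{FHT} studied \eqref{eq:fkpp} on trees whose degrees and branch lengths are constant within a generation and i.i.d.\ across generations. They proved that a wavefront forms, and computed its speed, when $\beta$ exceeds a constant $\beta_c$ imposed by their large deviations argument. They left the range $\beta\le\beta_c$ open.

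\medskip\noindent
{\bf Our results.} Let $\ub+1$ be the smallest possible degree and $\ol$ the largest possible branch length. Put
\begin{equation}\label{eq:lambda0}
\lambda_0=\frac{\theta^2}{2\ol^{\,2}},\qquad \theta=\arccos\frac{2\sqrt{\ub}}{\ub+1}.
\end{equation}
Let $H_0$ be the time at which Brownian motion on the tree hits the root. For $\eta\le\lambda_0$, let $\gamma(\eta)$ be the exponential rate at which $E_x[e^{\eta H_0};H_0<\infty]$ decays with the distance of $x$ from the root. Define
\begin{equation}\label{eq:speed}
c^*=\min_{\eta\le\lambda_0}\frac{\beta-\eta}{\gamma(\eta)},\qquad
\beta_1=\lambda_0+\frac{\gamma(\lambda_0)}{|\gamma'(\lambda_0-)|}.
\end{equation}
The following summarizes Theorems \ref{thm:threshold}--\ref{thm:delay}. Here $X(t)$ is the inner or the outer radius of any level set of $u(t,\cdot)$.

\medskip\noindent
\textbf{Main Result.} \textit{Let the tree be i.i.d.\ and not deterministic, and let the initial datum have bounded support. Then $\lambda_0<\beta_1\le\beta_c$, and the following hold.}
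\begin{itemize}
\item[(1)] \textit{If $\beta\le\lambda_0$, then $u\to0$ uniformly, almost surely.}
\item[(2)] \textit{If $\beta>\lambda_0$, then $X(t)/t\to c^*>0$ almost surely.}
\item[(3)] \textit{If $\beta\ge\beta_1$, then $(X(t)-c^*t)/\sqrt t$ converges in law to a non-degenerate Gaussian. For $\beta>\beta_1$, an explicit function of the tree gives $X(t)$ up to $O(\ln t)$.}
\item[(4)] \textit{If $\lambda_0<\beta<\beta_1$ and Assumption \ref{as:reg} holds, then almost surely}
\[
X(t)=c^*t-(1+o(1))\,\frac{\beta_1-\beta}{(\beta_1-\lambda_0)\gamma(\lambda_0)}\;t\,\eps(t),
\]
\textit{where $\eps(t)=(\ln t)^{-2+o(1)}$ is an explicit deterministic function.}
\end{itemize}
\textit{Parts (1) and (2) hold for stationary ergodic trees, with $\lambda_0$ the bottom of the spectrum.}

\medskip
Assumption \ref{as:reg} holds, for instance, if degree $2$ occurs, if the lengths take finitely many values, or if they are uniformly distributed. The initial datum need not be symmetric.

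The two regimes can be read from the paths in the Feynman-Kac formula. For $\beta>\beta_1$ the dominant paths run to the root at a steady pace, and the front accumulates small contributions from all generations. For $\beta<\beta_1$ they spend a positive fraction of their time in \textit{traps}, long stretches whose principal eigenvalue is close to $\lambda_0$. The best traps within reach at time $t$ have eigenvalue about $\lambda_0+\eps(t)$, and this excess causes the delay.

\medskip\noindent
{\bf Discussion.} The closest work on the speed is that of Guan, He, Hu and Yang \cite{GHHY}. They treat all reaction rates on the real line with a bounded, locally Lipschitz, stationary ergodic drift, by means of a full large deviations principle. Part (2) is the counterpart of their result for trees, with a different proof. The main new points here are the explicit threshold for random trees and parts (3) and (4).

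Punzo and Tesei \cite{PT} consider deterministic metric trees with monotone degrees and lengths. They prove propagation above the bottom of the spectrum, extinction below it for small data on homogeneous trees, and upper and lower bounds on the speed. For a homogeneous tree, \eqref{eq:lambda0} is the known bottom of the spectrum \cite{SS,PT}. On discrete homogeneous trees, the threshold and speed are due to Hoffman and Holzer \cite{HH}, and logarithmic corrections are obtained in \cite{AMPP,Hu}.

On the line with a random reaction rate, Gaussian fluctuations of fronts were proved by Nolen \cite{No} for supercritical speeds. For the minimal speed they were proved by \v Cern\'y and Drewitz \cite{CD} and by Drewitz and Schmitz \cite{DS}, with logarithmic error bounds, under a hypothesis that plays the role of $\beta>\beta_1$. We know of no earlier result like (4) for a reaction-diffusion front. The scale $t/\ln^2t$ and the mechanism of traps are known from the slowdown of random walks in random environment; see Gantert and Zeitouni \cite{GZ} and Pisztora and Povel \cite{PP}.

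We use the projection of \cite{FHT}, the stopped Feynman-Kac formula of Freidlin \cite{Fr}, and the tilting of hitting times of \cite{CGZ}. Keeping a tilted walk on one side of a random barrier is an idea from \cite{CD,MM}. We do not determine the coefficient of the logarithmic term in (3), and we do not treat trees without radial symmetry.

\medskip\noindent
{\bf Paper outline.} Section \ref{s:pre} fixes the setting. Section \ref{s:aux} studies the Laplace transform of the hitting times and identifies $\lambda_0$. Section \ref{s:iid} contains the estimates on the i.i.d.\ environment, and Section \ref{s:path} two estimates on paths. The results on the front are proved in Section \ref{s:wave}. Section \ref{s:ex} gives explicit formulas.

\section{Preliminaries}\label{s:pre}

\subsection{The random tree}

The root $\rho$ of the tree $\mathbb T$ has a fixed degree $d_0\ge2$. For $k\ge1$, the edges between generations $k-1$ and $k$ have length $\ell_k$, and each vertex of generation $k$ has $b_k$ children, hence degree $b_k+1$. We call $(\ell_k,b_k)$ the $k$-th \textit{cell}. Put $z_k=\ell_1+\dots+\ell_k$ and let $|x|$ be the distance from $x$ to $\rho$. The law of the cells is $\bP$.

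\begin{assumption}[ergodic tree]\label{as:erg}
The cells are stationary and ergodic, and $\bP(b_1\ge2)>0$. The essential bounds of $\ell_1$ and $b_1$ satisfy $0<\ul\le\ol<\infty$ and $1\le\ub\le\ob<\infty$.
\end{assumption}

This assumption is always in force. The next one is the model of \cite{FHT}, with deterministic trees excluded.

\begin{assumption}[i.i.d.\ tree]\label{as:iid}
The sequences $(\ell_k)$ and $(b_k)$ are i.i.d., independent of each other, and not both deterministic.
\end{assumption}

\subsection{The equation and its front}

We consider \eqref{eq:fkpp} on $\mathbb T$. At each vertex $u$ is continuous and its outward derivatives sum to zero. The function $f$ is Lipschitz on $[0,1]$, vanishes at $0$ and $1$, is positive in between, and satisfies
\[
\beta u-Cu^{1+\kappa}\le f(u)\le\beta u\qquad\text{for some }\kappa>0.
\]
The initial datum $u_0:\mathbb T\to[0,1]$ is measurable, is not a.e.\ zero, and vanishes outside a ball $\{|x|\le R_0\}$. Let $\mathcal B$ be Brownian motion on $\mathbb T$, with semigroup $\mathcal P_t$. The mild solution obeys the comparison principle and, for stopping times $\tau\le t$, the Feynman-Kac formula \cite{Fr,FHT}
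\begin{equation}\label{eq:FK}
u(t,x)=E_x\Big[u(t-\tau,\mathcal B_\tau)\exp\int_0^\tau\frac{f(u)}{u}(t-s,\mathcal B_s)\,ds\Big].
\end{equation}

\begin{definition}[front positions]
For $h\in(0,1)$ let
\[
X_h^-(t)=\inf\{|x|:u(t,x)<h\},\qquad X_h^+(t)=\sup\{|x|:u(t,x)\ge h\},
\]
with $\sup\emptyset=0$. We write $X(t)$ for any one of these quantities.
\end{definition}

Clearly $X_h^-\le X_h^+$. The front has asymptotic speed $c^*$ in the sense of \cite{FHT} exactly when $X_h^\pm(t)/t\to c^*$ for all $h$.

\subsection{Projection and notation}

The process $Y=|\mathcal B|$ is a multi-skewed Brownian motion reflected at $0$. Its generator is $\frac1{2V}\frac d{dy}V\frac d{dy}$, where $V(y)=\prod_{k\ge1:\,z_k<y}b_k$. We write $P_y,E_y$ for its law and expectation in a fixed tree, and $H_k$ for the hitting time of $z_k$, with $H_\infty=\infty$. Two copies of $Y$ can be made to coalesce when they meet. Hence $\mathcal P_t$ preserves the class of nonincreasing radial functions. The principal Dirichlet eigenvalue of minus the generator on $(z_i,z_j)$ is $\lambda(i,j)$.

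The positive constants $c$, $C$ and $q<1$ may change from line to line. They may depend on $\bP$, on $f$, and on a compact set in which $\eta$ varies. In Section \ref{s:wave} they may also depend on $h$ and $R_0$.

\section{The auxiliary function and hitting times}\label{s:aux}

\subsection{Results for a fixed tree}

Let $w$ be a continuous solution of $\frac12w''+\eta w=0$ on the edges, with $w'(z_k-)=b_kw'(z_k+)$. Then $r=-w'/w$ solves $r'=r^2+2\eta$ on each edge, so it is monotone there. Put $r_k=r(z_k+)$, $\cc_k=\cos(\sqrt{2\eta}\,\ell_k)$ and $\sn_k=\sin(\sqrt{2\eta}\,\ell_k)/\sqrt{2\eta}$. The last two are entire functions of $\eta$. We have
\begin{equation}\label{eq:ric}
\frac{w(z_{k-1})}{w(z_k)}=\cc_k+b_kr_k\sn_k,\qquad
r_{k-1}=G_k(r_k):=\frac{b_kr_k\cc_k-2\eta\sn_k}{\cc_k+b_kr_k\sn_k}.
\end{equation}
The map $G_k$ multiplies by $b_k$ and then runs the Riccati equation backwards over a length $\ell_k$. So, as long as there is no blow-up, it is increasing in $r$ and decreasing in $\eta$. For $r\ge0$ it is nondecreasing in $b_k$, and for $\eta\ge0$ it is nonincreasing in $\ell_k$.

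\begin{definition}[admissible pair]
The pair $(\eta,N)$ is \emph{admissible} if there is a solution $w=w_\eta^N$ with $w(0)=1$ and $w(z_N)=0$ that is positive and nonincreasing on $[0,z_N)$. Equivalently, the recursion started from $r_N=\infty$ keeps $r\ge0$. The pair $(\eta,\infty)$ is admissible if all $(\eta,N)$ are, and then $w_\eta=\lim_Nw_\eta^N$.
\end{definition}

By monotonicity, a pair stays admissible when $\eta$ or $N$ is decreased. All pairs with $\eta\le0$ are admissible. For $k<N$ define
\[
\varphi_k^N(\eta)=E_{z_k}[e^{\eta H_{k-1}};H_{k-1}<H_N],\qquad a_k^N=-\ln\varphi_k^N,\qquad m_k^N=\partial_\eta\ln\varphi_k^N,
\]
where the derivative is taken from the left. We omit $N$ when it is infinite or clear.

\begin{lemma}\label{l:basic}
Let $(\eta,N)$ be admissible, with $N\le\infty$.
\begin{itemize}
\item[(1)] $E_y[e^{\eta H_j};H_j<H_N]=w(y)/w(z_j)$ for $z_j\le y<z_N$. In particular $\varphi_k\le1$.
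\item[(2)] $\sqrt{2\eta^+}\,\ell_k\le\pi/2$ for $k\le N$, and $0\le r\le\ob\,(1/\ul+\sqrt{2\eta^-})$ on $[0,z_{N-1})$. In particular $0\le a_k\le C$.
\item[(3)] For all $k,j,t$, and for $z_j\le y\le z_{N-1}$ in the second bound,
\begin{gather}
P_{z_k}(H_{k+j}\le t)\le e^tq^j,\label{eq:fast}\\
P_y\big(H_j\le C(y-z_j)+1,\ H_j<H_N\big)\ge\tfrac12e^{-C(y-z_j)}.\label{eq:back}
\end{gather}
\item[(4)] If $(\eta+\delta,N)$ is admissible, $0<\delta\le1$ and $k\le N-2$, then $c\le(\ln\varphi_k)''(\eta)\le C\delta^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For finite $N$, Sturm comparison gives $\eta<\lambda(j,N)$. So $e^{\eta(H_j\wedge H_N)}$ is integrable and optional stopping applies. For $N=\infty$ use monotone convergence.

(2) Compare with the backward solution started from $+\infty$. For $\eta>0$ it vanishes after a length $\pi/(2\sqrt{2\eta})$. It also gives $r_{k-1}\le\cc_k/\sn_k\le1/\ul+\sqrt{2\eta^-}$. On the $k$-th edge $r$ lies between $r_{k-1}$ and $b_kr_k$.

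(3) Near a vertex $z_i$, the process $|Y-z_i|$ is a reflected Brownian motion. So each passage to the next vertex lasts at least as long as a Brownian exit from $(-\ul,\ul)$. Chebyshev's inequality gives \eqref{eq:fast}. By (1) and (2) at $\eta=-1$, we have $E_y[e^{-H_j};H_j<H_N]\ge e^{-C(y-z_j)}$. This gives \eqref{eq:back}.

(4) The second derivative is the variance of $H_{k-1}$ under the tilted law. The upper bound follows from $\varphi_k(\eta+\delta)\le1$ and $\varphi_k(\eta)\ge c$. By \eqref{eq:back} the tilted law gives mass at least $c$ to an interval $[0,C_1]$. It also gives mass at least $c$ to $[C_1+1,C]$, since the path may first stay within $\ul/2$ of $z_k$ for a time $C_1+1$.
\end{proof}

\subsection{Results for a random tree}

\begin{lemma}\label{l:spec}
The number $\lambda_0:=\inf_j\lambda(0,j)$ is a.s.\ constant and is the bottom of the spectrum of $-\frac12\Delta$ on $\mathbb T$. Almost surely $(\lambda_0,\infty)$ is admissible. If $\lambda_0>0$, then all $r_k$ are positive at $\eta=\lambda_0$.
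\end{lemma}

\begin{proof}
The infimum does not decrease under the shift, so it is constant by ergodicity. Take $\eta=\lambda_0$ and suppose $\eta>0$. Since $\eta<\lambda(0,N)$, each $w_\eta^N$ is positive on $[0,z_N)$.

Suppose that $r_0^N<0$ with positive probability. Then $r_k^{k+N}<0$ for arbitrarily large $k$. Towards the root, a negative $r$ decreases both along edges and at vertices, and it blows up within distance $\pi/(2\sqrt{2\eta})$. This contradicts the positivity of $w^{k+N}_\eta$. By stationarity all $r_k^N$ are nonnegative, which is admissibility. Moreover $r_k=0$ would force $r_{k-1}<0$. So $r_k>0$ for $k\ge1$, and by stationarity for $k=0$.

Whether or not $\lambda_0$ is positive, $w_{\lambda_0}(|x|)$ is a positive supersolution on $\mathbb T$. So the spectrum lies in $[\lambda_0,\infty)$. Radial test functions show that it reaches $\lambda_0$.
\end{proof}

For $\eta\le\lambda_0$ the ergodic theorem gives the \emph{Lyapunov exponent}
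\[
\gamma(\eta):=\frac{\bE a_1(\eta)}{\bE\ell_1}=-\lim_{y\to\infty}\frac{\ln w_\eta(y)}y .
\]
This is $-\mu(\eta)$ in the notation of \cite{FHT}. Define $c^*$ and $\beta_1$ by \eqref{eq:speed}, with $\beta_1=\lambda_0$ if $\gamma'(\lambda_0-)=-\infty$.

\begin{lemma}\label{l:gamma}
We have $\gamma>0$ on $(-\infty,\lambda_0]$. For $\beta>\lambda_0$ the minimum in \eqref{eq:speed} is attained at a unique point $\eta^*$, and $\eta^*<\lambda_0$ if and only if $\beta>\beta_1$. Moreover
\begin{equation}\label{eq:balance}
\bE m_1(\eta^*)\le\frac{\bE a_1(\eta^*)}{\beta-\eta^*},
\end{equation}
with equality if and only if $\beta\ge\beta_1$.
\end{lemma}

\begin{proof}
If $\lambda_0>0$, then $r>0$ gives $\gamma(\lambda_0)>0$. Since $w_0(y)$ is proportional to $\int_y^\infty dy'/V(y')$, we have $\gamma(0)=\bE\ln b_1/\bE\ell_1>0$.

By Lemma \ref{l:basic}, $\gamma'=-\bE m_1/\bE\ell_1<0$ and $\gamma''<0$ on $(-\infty,\lambda_0)$. Both $\gamma$ and $\gamma'$ are left continuous at $\lambda_0$ by monotone convergence. The function $F(\eta)=\eta+\gamma/|\gamma'|$ has derivative $\gamma\gamma''/\gamma'^2<0$, and $F(\lambda_0-)=\beta_1$. The derivative of $(\beta-\eta)/\gamma$ has the sign of $\beta-F(\eta)$. Finally $\gamma=O(\sqrt{|\eta|})$ at $-\infty$, so the ratio tends to infinity there. All the claims follow.
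\end{proof}

\begin{theorem}[value of the threshold]\label{thm:threshold}
Under Assumption \ref{as:iid}, $\lambda_0$ is given by \eqref{eq:lambda0}. For every sequence of cells in $[\ul,\ol]\times[\ub,\ob]$ and every $\eta\le\lambda_0$, the pair $(\eta,\infty)$ is admissible and $r_k\ge r_*:=\sqrt{2\lambda_0/\ub}$.
\end{theorem}

\begin{proof}
For a fixed cell $(\ell,b)$, the substitution $x=(\cc+br\sn)/\sqrt b$ turns $G$ into
\begin{equation}\label{eq:mob}
x\mapsto2\chi-\frac1x,\qquad\chi=\frac{b+1}{2\sqrt b}\,\cc .
\end{equation}
Let $\lambda_*=\theta^2/(2\ol^{\,2})$, and call $(\ol,\ub)$ the \emph{extremal} cell. For this cell and $\eta=\lambda_*$ we have $\chi=1$. The fixed point $x=1$ corresponds to $r=\sqrt{2\lambda_*/\ub}$. By monotonicity, every $G_k$ with $\eta\le\lambda_*$ maps $[\sqrt{2\lambda_*/\ub},\infty]$ into itself. This gives admissibility, and hence $\lambda_0\ge\lambda_*$.

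For the extremal cell and $\eta=\lambda_*+\eps$, write $\chi=\cos\vartheta$. Then
\begin{equation}\label{eq:vartheta}
\vartheta=\vartheta(\eps)\sim\ol\sqrt{2\eps\tan\theta/\theta}\qquad(\eps\downarrow0),
\end{equation}
where $\tan\theta/\theta=1$ if $\theta=0$. With $x=\cos\vartheta+\sin\vartheta\cot\alpha$, the map \eqref{eq:mob} is the rotation $\alpha\mapsto\alpha+\vartheta$. The value $r=\infty$ is $\alpha=0$. So $L$ extremal cells have Dirichlet eigenvalue $\lambda_*+\eps$, where $\vartheta(\eps)=\pi/L$.

Shortening each edge by a factor at least $1-\delta$ multiplies Rayleigh quotients by at most $(1-\delta)^{-2}$. Arbitrarily long runs of nearly extremal cells have positive probability. Hence $\lambda_0\le\lambda_*$.
\end{proof}

\section{Estimates in the i.i.d.\ environment}\label{s:iid}

Assumption \ref{as:iid} holds throughout this section.

\subsection{Fluctuations of the auxiliary function}

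Extend the cells to $k\in\mathbb Z$ and let $\mathcal F_k$ be generated by the cells with index at least $k$. The next lemma is Gordin's martingale approximation \cite{Go}.

\begin{lemma}\label{l:mart}
Let $\eta<\lambda_0$, or $\eta=\lambda_0>0$. Let $A_k$ be a centered linear combination of $\ell_k$, $a_k$ and, if $\eta<\lambda_0$, $m_k$. Then $A_k=U_k+g_{k+1}-g_k$, where $g_k$ and $U_k$ are bounded, stationary and $\mathcal F_k$-measurable, and $\bE[U_k\mid\mathcal F_{k+1}]=0$.
\end{lemma}

\begin{proof}
Each $G_k$ is increasing and concave, and maps $[r_*,\infty]$ into $[r_*,C]$. By concavity,
\[
\frac{d\ln(G_k(r)-r_*)}{d\ln(r-r_*)}\le\frac{G_k(r)-G_k(r_*)}{G_k(r)-r_*}\le1 .
\]
Call a cell \emph{strict} if $G_k(r_*)\ge r_*+c$. For a strict cell the ratio is at most $q<1$, and the image has bounded diameter in the variable $\ln(r-r_*)$.

If $\eta=\lambda_0>0$, every non-extremal cell is strict for some $c$. So strict cells have positive probability once $c$ is small. If $\eta<\lambda_0$, all cells are strict, locally uniformly in $\eta$.

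Consequently, changing the cells beyond $k+j$ changes $a_k$ by at most $Cq^{j'}$, where $j'$ is the number of strict cells among $k+1,\dots,k+j$. For $\eta<\lambda_0$ this holds on a neighborhood of $\eta$, where the second derivatives of $a_k$ are bounded. Interpolation then shows that $m_k$ changes by at most $Cq^{j/2}$.

It follows that $|\bE[A_i\mid\mathcal F_k]|\le Cq^{k-i}$ for $i<k$. Put $g_k=\sum_{i<k}\bE[A_i\mid\mathcal F_k]$ and $U_k=A_k+g_k-g_{k+1}$.
\end{proof}

\begin{lemma}\label{l:clt}
For every $\eta\le\lambda_0$, the process $s\mapsto n^{-1/2}\sum_{k\le ns}(a_k-\gamma\ell_k)$ converges in law to a Brownian motion with variance $\Sigma^2(\eta)>0$.
\end{lemma}

\begin{proof}
Suppose first that $\eta=\lambda_0=0$. By \eqref{eq:ric},
\begin{equation}\label{eq:zero}
a_k=\ln\frac{b_kr_k}{r_{k-1}},\qquad \frac1{r_{k-1}}=\ell_k+\frac1{b_kr_k}.
\end{equation}
So $\bE[1/r_k]<\infty$, and $|\ln r_k|=O(\ln k)$ a.s. Apply Donsker's theorem to the non-degenerate i.i.d.\ variables $\ln b_k-\gamma\ell_k$.

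In the other cases use Lemma \ref{l:mart}. Stationary ergodic martingale differences in $L^2$ satisfy the invariance principle \cite[Theorem 18.3]{Bi}. Applied in reversed time, it gives the convergence, with $\Sigma^2=\bE U_1^2$.

Suppose $\Sigma=0$. Then the partial sums of $a_k-\gamma\ell_k$ are bounded by a constant. Take a cell $(\ell,b)$ in the support. Under iteration of its map, all points of $[r_*,\infty]$ converge uniformly to the larger fixed point of \eqref{eq:mob}. This follows from the contraction above if the cell is strict, and from $x\mapsto2-1/x$ otherwise. So along a long run of such cells, $a_k/\ell$ tends to
\begin{equation}\label{eq:Gamma}
\Gamma(\ell,b)=\frac1\ell\Big[\frac12\ln b+\operatorname{arccosh}\Big(\frac{b+1}{2\sqrt b}\cos(\sqrt{2\eta}\,\ell)\Big)\Big].
\end{equation}
Runs arbitrarily close to this one have positive probability. Hence $\Gamma=\gamma$ on the whole support.

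However, $\Gamma$ is strictly increasing in $b$. For $b\ge2$ it is strictly decreasing in $\ell$, because the bracket minus $\ell\sqrt{2\eta^-}$ is positive and nonincreasing in $\ell$. The support is a product set with more than one point and contains some $b\ge2$. This is a contradiction.
\end{proof}

\subsection{The edge of the spectrum}

If $\ub\ge2$, let $p(s)=\bP(b_1=\ub,\ \ell_1\ge\ol-s)$. If $\ub=1$, let $\nu>0$ solve $\bP(b_1=1)\,\bE e^{\nu\ell_1}=1$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(\eps)=\begin{cases}\dfrac{\pi}{\ol}\sqrt{\dfrac{\theta\cot\theta}{2\eps}}\;|\ln p(\eps)|,&\ub\ge2,\\[3mm]\dfrac{\pi\nu}{\sqrt{8\eps}},&\ub=1,\end{cases}
\qquad\eps(t)=\sup\{\eps:\Lambda(\eps)\ge\ln t\}.
\end{equation}

\begin{assumption}[regular upper tail of the lengths]\label{as:reg}
Either $\ub=1$, or $\ln p(2s)/\ln p(s)\to1$ as $s\downarrow0$.
\end{assumption}

Under this assumption $\Lambda$ is regularly varying of index $-1/2$. Hence $\Lambda(\eps(t))\sim\ln t$, the function $\eps(t)$ is slowly varying, and $c\ln^{-2}t\le\eps(t)\le(\ln t)^{-2+o(1)}$.

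\begin{lemma}\label{l:lif}
For small $\eps$ and all $N$:
\begin{itemize}
\item[(1)] $\bP\big((\lambda_0+\eps,N)\text{ is not admissible}\big)\le Ne^{-c/\sqrt\eps}$.
\end{itemize}
Under Assumption \ref{as:reg}, for each $\delta>0$ and all sufficiently small $\eps$:
\begin{itemize}
\item[(2)] the probability in (1) is at most $Ne^{-(1-\delta)\Lambda(\eps)}$;
\item[(3)] $\bP\big(\lambda(0,L)\le\lambda_0+\eps\big)\ge e^{-(1+\delta)\Lambda(\eps)}$ for some deterministic $L\le C/\sqrt\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\delta$. It suffices to obtain $1\mp O(\delta)$ in the exponents. We run the recursion from $z_N$ towards the root, with $\eta=\lambda_0+\eps$.

\textit{The case $\ub\ge2$.} Represent $r$ by the angle $\alpha\in[0,\pi)$ of the extremal cell, as in the proof of Theorem \ref{thm:threshold}. It starts at $0$. We have $r\ge r_*/2>0$ when $\alpha\le\pi-\delta$, and $r=r_*+O(\vartheta)$ when $\alpha\in[\delta,\pi-\delta]$. By monotonicity, each cell increases $\alpha$ by at most $\vartheta$.

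Call a cell a \emph{defect} if $b_k>\ub$ or $\ell_k<\ol-M\eps$. Let the incoming angle lie in $[\delta,\pi-\delta]$. A defect then produces a value of $r$ that exceeds that of the extremal cell by at least $cM\eps$. This increases $\cot\alpha$ by at least $cM\vartheta$, because $\eps\asymp\vartheta^2$. So, given $M'$, we can choose $M$ such that for small $\eps$ a defect changes $\alpha$ by at most $(1-M')\vartheta$.

If admissibility fails, $\alpha$ exceeds $\pi-\delta$ for a first time, just after some cell $i$. Consider its last earlier visit to $[0,\delta]$. We find that for some $j\ge i$,
\begin{equation}\label{eq:cross}
\sum_{k=i}^{j}\big(1-M'\mathbf 1_{\{k\text{ is a defect}\}}\big)\ge\frac{\pi-3\delta}\vartheta .
\end{equation}
Put $p=p(M\eps)$ and $\zeta=(1-\delta)|\ln p|$. The exponential of $\zeta$ times one summand has mean at most $p^\delta+p^{(1-\delta)(M'-1)}$. There is a constant $p_1<1$ such that $p\le p_1$ for small $\eps$. So this mean is at most $1$ for a suitable $M'=M'(\delta,p_1)$.

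By the maximal inequality for nonnegative supermartingales, \eqref{eq:cross} holds for a given $i$ and some $j$ with probability at most $e^{-\zeta(\pi-3\delta)/\vartheta}$. Summing over $i$ and using \eqref{eq:vartheta} gives (1) and (2).

For (3), take $L=\lceil\pi/\vartheta((1-\delta)\eps)\rceil$ cells with $b_k=\ub$ and $\ell_k\ge\ol-\delta'\eps$. If $\delta'$ is small in terms of $\delta$, their eigenvalue is at most $\lambda_0+\eps$, by the proof of Theorem \ref{thm:threshold}. Their probability is $p(\delta'\eps)^L$.

\textit{The case $\ub=1$.} Now $\lambda_0=0$. Put $\omega=\sqrt{2\eps}$ and $r=\omega\cot\alpha$. A cell acts by
\[
\alpha\mapsto\arctan(b_k^{-1}\tan\alpha)+\omega\ell_k .
\]
If $b_k\ge2$ and $\alpha\in[\delta,\pi/2-\delta]$, the first term is at most $\alpha-c_\delta$. If admissibility fails, $\alpha$ exceeds $\pi/2-\delta$. As before, for some $i\le j$,
\[
\sum_{k=i}^j\Big(\ell_k-\frac{c_\delta}\omega\mathbf 1_{\{b_k\ge2\}}\Big)\ge\frac{\pi/2-3\delta}\omega .
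\]
For small $\eps$, the exponential of $(1-\delta)\nu$ times one summand has mean at most $1$. The maximal inequality gives (1) and (2).

For (3), let $J=\lceil\eps^{-1/4}\rceil$ and $D=(1+\delta)\pi/(2\omega)$. Require $b_1,\dots,b_J\ge2$, followed by cells with $b_k=1$ until their total length reaches $D$. Since $\mathbf 1_{\{b_1=1\}}e^{\nu\ell_1}d\bP$ is a probability measure, this event has probability at least $\bP(b_1\ge2)^Je^{-\nu(D+\ol)}$.

Take the test function that rises linearly from $0$ to $1$ on the first edge, equals $1$ up to $z_J$, and equals $\cos(\pi(y-z_J)/2D)$ on $[z_J,z_J+D]$. On the last interval $V$ is a constant not less than $2^J$. So the Rayleigh quotient is at most $\pi^2/(8D^2)+2^{-J}/(\ul D)\le\eps$.
\end{proof}

\begin{lemma}\label{l:tail}
We have $\bE E_{z_1}[e^{\lambda_0H_0};s<H_0<\infty]\le Ce^{-cs^{1/3}}$. In particular $\bE m_1(\lambda_0)<\infty$ and $\beta_1>\lambda_0$.
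\end{lemma}

\begin{proof}
Take $\eps=s^{-2/3}$ and $N=\lceil s^2\rceil+1$. If $(\lambda_0+\eps,N)$ is admissible, then $\varphi_1^N(\lambda_0+\eps)\le1$ and \eqref{eq:fast} give
\[
E_{z_1}[e^{\lambda_0H_0};s<H_0\le2s]\le e^{-\eps s}+e^{Cs}q^{s^2}.
\]
The opposite event has probability at most $Ne^{-cs^{1/3}}$. On it the left side is at most $\varphi_1(\lambda_0)\le1$. Sum over dyadic intervals.
\end{proof}

The next lemma averages $a_k$ and $m_k$ slightly above $\lambda_0$, where they are defined only on a truncated tree. Write $\bar a=\bE a_1(\lambda_0)$ and $\bar m=\bE m_1(\lambda_0)$.

\begin{lemma}\label{l:avg}
Let $\eps_n$ be nonincreasing, with $c\ln^{-2}n\le\eps_n\le\ln^{-3/2}n$. Suppose that for large $n$ and all $N$,
\begin{equation}\label{eq:good}
\bP\big((\lambda_0+\eps_n,N)\text{ is not admissible}\big)\le Nn^{-1-c}.
\end{equation}
Fix $\varrho\in[0,1)$, and put $\eta_n=\lambda_0+\varrho\eps_n$ and $N=\lceil n\ln n\rceil$. There are numbers
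\[
\bar m_n=\bar m+o(1),\qquad \bar a_n=\bar a-(\varrho\bar m+o(1))\eps_n
\]
with the following property. Almost surely, for large $n$, the pair $(\lambda_0+\eps_n,N)$ is admissible and, for all intervals $I\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:avg}
\Big|\sum_{k\in I}(a_k^N(\eta_n)-\bar a_n)\Big|+\Big|\sum_{k\in I}(m_k^N(\eta_n)-\bar m_n)\Big|\le|I|^{1/2}\ln^{13}n .
\end{equation}
If $\varrho=0$, we may take $\bar a_n=\bar a$ and $\bar m_n=\bar m$, and also $\sum_{k\le n}|a_k^N(\lambda_0)-a_k(\lambda_0)|\le1$.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{eq:good}, the Borel-Cantelli lemma along powers of $2$, and monotonicity in $\eta$ and $N$.

Let $s=\ln^4n$ and $j=\lceil s^2\rceil$. Put
\[
\mathcal A_k=\{H_{k-1}\le s,\ H_{k-1}<H_{k+j}\},\qquad\tilde\varphi_k(\eta)=E_{z_k}[e^{\eta H_{k-1}};\mathcal A_k],
\]
and define $\tilde a_k,\tilde m_k$ from $\tilde\varphi_k$ as before. They depend only on the cells $k,\dots,k+j$. We have $\tilde\varphi_k\ge c$, $|\tilde a_k|\le Cs$ and $\tilde m_k\le s$. Set $\bar a_n=\bE\tilde a_1(\eta_n)$ and $\bar m_n=\bE\tilde m_1(\eta_n)$.

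Split $I$ into residue classes modulo $j+1$ and apply Hoeffding's inequality to each class. With the Borel-Cantelli lemma, this gives \eqref{eq:avg} for $\tilde a_k,\tilde m_k$, with right side $Csj\sqrt{|I|\ln n}$. By admissibility and \eqref{eq:fast}, for $i=0,1$,
\[
0\le\partial_\eta^i(\varphi_k^N-\tilde\varphi_k)(\eta_n)\le\sup_{v\ge s}ve^{-(1-\varrho)\eps_nv}+se^{Cs}q^j\le n^{-10}.
\]
This proves \eqref{eq:avg}.

By Lemma \ref{l:tail} and \eqref{eq:fast}, $\bE\,\partial^i_\eta(\varphi_1-\tilde\varphi_1)(\lambda_0)\le n^{-10}$ for $i=0,1$. So at $\eta=\lambda_0$ we have $\bE|\tilde a_1-a_1|+\bE|\tilde m_1-m_1|\le n^{-9}$. The claims for $\varrho=0$ follow, the last one by Markov's inequality and the Borel-Cantelli lemma.

Now let $\varrho>0$. Since $\tilde a_1'=-\tilde m_1$ and $\tilde m_1$ increases with $\eta$, it remains to show that $\bar m_n\le\bar m+o(1)$. We have
\[
\tilde m_1(\eta_n)\le e^{\eps_n\ln n}\,\tilde m_1(\lambda_0)+Cs\,E_{z_1}[e^{\eta_nH_0};\mathcal A_1,\ H_0>\ln n],
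\]
and $\eps_n\ln n\to0$. If $(\lambda_0+\eps_n,j+1)$ is admissible, then $\tilde\varphi_1(\lambda_0+\eps_n)\le1$. H\"older's inequality then bounds the last expectation by
\[
\big(E_{z_1}[e^{\lambda_0H_0};\ln n<H_0<\infty]\big)^{1-\varrho}.
\]
By Lemma \ref{l:tail} and Jensen's inequality, the mean of this is $o(1/s)$. The opposite event has probability at most $1/n$, and on it we use $\tilde m_1\le s$.
\end{proof}

\section{Path estimates under the tilted law}\label{s:path}

Let $(\eta,N)$ be admissible, with $\eta<\beta$ and $n\le N-2$. Write $w=w_\eta^N$ and
\[
T(y)=-\frac{\ln w(y)}{\beta-\eta},\qquad T_k=T(z_k),\qquad t_k=T_k-T_{k-1}=\frac{a_k}{\beta-\eta}\in[0,C].
\]
The number $T_n$ will approximate the time at which the front reaches $z_n$. Define the tilted law
\[
dQ=w(z_n)^{-1}e^{\eta H_0}\mathbf 1_{\{H_0<H_N\}}\,dP_{z_n}.
\]
By the strong Markov property, the passage times $\xi_k=H_{k-1}-H_k$, $k=n,\dots,1$, are independent under $Q$. The variable $\xi_k$ has mean $m_k$ and log-Laplace transform $\psi_k(\zeta)=\ln\varphi_k(\eta+\zeta)-\ln\varphi_k(\eta)$. Put
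\[
S_i=\sum_{k=n-i+1}^n(\xi_k-t_k),\qquad\cE(W)=\Big\{\min_{i\le n}S_i\ge-W,\ S_n\le W\Big\}.
\]
We give two lower bounds for $Q(\cE(W))$, one for each regime.

For the first, let $R\le n/3$ be a positive integer. Split $n,n-1,\dots,1$ into consecutive blocks $I_1,\dots,I_J$ whose sizes $R_j$ are $R,2R,4R,\dots$ from both ends, with one central block for the remainder. We can arrange that $R_j\ge R$, that neighboring sizes are within a factor $8$, and that $J\le C\ln n$. Let $O_j$ be the largest modulus of a partial sum of $m_k-t_k$ in $I_j$, taken in this order.

\begin{lemma}\label{l:tube}
Suppose that $B\ge1$, and that $B^{-1}\le\psi_k''(\zeta)\le B$ for $|\zeta|\le1/B$ and all $k\le n$. Put
\[
D_j=O_j+2\sqrt{BR_j},\qquad\Theta=\sum_jD_j^2/R_j .
\]
There is an absolute constant $C_0$ such that $R\ge C_0B^4\Theta$ implies $Q(\cE(R))\ge\exp(-C_0B^3\Theta)$.
\end{lemma}

\begin{proof}
Put $D_0=D_{J+1}=0$ and $h_j=2(D_j+D_{j+1})$. We steer the walk $h_0+S_i$ so that it stays nonnegative and ends block $j$ within $D_j$ of $h_j$.

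Suppose that it starts block $j$ at a point $y$ with $|y-h_{j-1}|\le D_{j-1}$. Then both $y$ and $h_j$ are at least $2D_j$. Let
\[
\Delta=h_j-y-\sum_{I_j}(m_k-t_k),\qquad\text{so that}\qquad|\Delta|\le C(D_{j-1}+D_j+D_{j+1})\le C\sqrt{R_j\Theta}.
\]
If $C_0$ is large, there is $\zeta$ with $|\zeta|\le B|\Delta|/R_j\le1/B$ and $\sum_{I_j}(\psi_k'(\zeta)-m_k)=\Delta$. Tilt the variables of the block by $\zeta$.

The differences $\psi_k'(\zeta)-m_k$ all have the same sign. So the mean path ends at $h_j$ and stays above $\min(y,h_j)-2O_j\ge4\sqrt{BR_j}$. By Kolmogorov's inequality, with tilted probability at least $3/4$ the walk stays within $2\sqrt{BR_j}$ of its mean throughout the block. On this event the density of $Q$ with respect to the tilted law is at least
\[
\exp\big(-2|\zeta|\sqrt{BR_j}-\tfrac12BR_j\zeta^2\big)\ge\exp\big(-2-B^3\Delta^2/R_j\big).
\]
Multiplying over the blocks, and using $J\le\Theta$, gives the stated probability. On the resulting event $S_i\ge-2D_1$ for all $i$, and $S_n\le3D_J$. Finally $3\max(D_1,D_J)\le3\sqrt{R\Theta}\le R$.
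\end{proof}

\begin{lemma}\label{l:trap}
Let $\eta\ge0$ and let $\delta>0$ be small. Split $\{1,\dots,n\}$ into $J$ intervals of size at most $R$. Suppose that each contains an index $k$ with $k+L\le N$ and $\lambda(k-1,k-1+L)\le\eta+\delta$. Suppose also that
\[
\Upsilon:=\sum_I\Big(\sum_{k\in I}(m_k-t_k)\Big)^+\le n .
\]
Then, with $W=\Upsilon+C(R+JL)$,
\[
Q(\cE(W))\ge\exp\big(-C(\delta n+JL+J\ln n)\big).
\]
\end{lemma}

\begin{proof}
Let $k$ be such an index. Let $\phi$ be the Dirichlet eigenfunction on $(z_{k-1},z_{k-1+L})$, with eigenvalue $\lambda$ and $\phi'(z_{k-1}+)=1$. Since $V\phi'$ decreases and $V$ does not, we have $\phi\le L\ol$. Lemma \ref{l:basic}(2) gives $\sqrt{2\lambda}\,\ell_k\le3\pi/4$, so $\phi(z_k)\ge c$.

By optional stopping, the path from $z_k$ stays in this interval up to time $s$ with probability at least $ce^{-\lambda s}/L$. Then apply \eqref{eq:back}. Since $\varphi_k\le1$ and $\eta\ge0$, we obtain
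\begin{equation}\label{eq:wait}
Q(s\le\xi_k\le s+CL)\ge e^{-CL-\delta s}\qquad(s\ge0).
\end{equation}

For an interval $I$, let $m_I$ and $t_I$ be the sums of $m_i$ and $t_i$ over $I$. Let $\Xi$ be the sum of the $\xi_i$ over $I\setminus\{k\}$. Markov's inequality gives $Q(\Xi\le m_I+1)\ge1/(m_I+1)\ge c/n$. Given $\Xi$, use \eqref{eq:wait} with $s=(t_I-\Xi)^+$. Thus, with probability at least $cn^{-1}e^{-CL-\delta t_I}$,
\[
0\le\sum_{i\in I}(\xi_i-t_i)\le(m_I-t_I)^++CL+1 .
\]
Inside an interval the walk $S$ drops by at most $t_I\le CR$. Multiply over the intervals.
\end{proof}

\section{From path estimates to wave propagation}\label{s:wave}

\subsection{Locating the front}

\begin{proposition}\label{p:front}
Let $\beta>\lambda_0$, and let $\eta$ lie in a fixed compact subset of $(-\infty,\beta)$. Let $(\eta,N)$ be admissible, with $n\ln n\le N\le\infty$. For $1\le W\le n$ put
\[
K=W+\ln n+|\ln Q(\cE(W))| .
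\]
Then for all large $n$, uniformly in $\eta$, $N$ and $W$,
\[
X_h^+(t)\le z_n\quad\text{if }t\le T_n-C,\qquad\qquad X_h^-(t)\ge z_n-CK\quad\text{if }t\ge T_n+CK .
\]
\end{proposition}

\begin{proof}
\textit{Upper bound.} Since $w'(0+)\le0$, the process $e^{\eta s}w(Y_s)$ stopped at $H_N$ is a supermartingale. For $|x|\ge z_n$, \eqref{eq:FK}, monotonicity and \eqref{eq:fast} give
\[
u(t,x)\le e^{\beta t}P_{z_n}(Y_t\le R_0)\le\frac{e^{(\beta-\eta)(t-T_n)}}{w(R_0)}+e^{(\beta+1)t}q^{N-n}.
\]
We have $w(R_0)\ge c$ and $T_n\le Cn$. So the right side is less than $h$ for $t\le T_n-C$.

\textit{A monotone subsolution.} Since $\beta>\lambda_0$, some ball has principal Dirichlet eigenvalue less than $\beta$. Its eigenfunction is radial and nonincreasing. A small multiple of it, extended by zero, is a stationary subsolution lying below $u(1,\cdot)$. Let $\uu$ be the solution with this initial datum. Then $u(t+1,\cdot)\ge\uu(t,\cdot)$, and $\uu$ is nondecreasing in $t$.

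Moreover $\uu$ is radial and nonincreasing in $y=|x|$. Indeed, $\mathcal P_t$ preserves this property. So does the Picard iteration, once the equation is written with the nondecreasing nonlinearity $f(u)+Cu$.

\textit{A first lower bound.} Let $t_0=T_n+W\le Cn$ and
\[
\tau=\inf\{s\le t_0:\uu(t_0-s,Y_s)\ge n^{-1/\kappa}\}.
\]
Before $\tau$ we have $f(\uu)/\uu\ge\beta-C/n$. Consider the event
\[
\mathcal A=\{\tau\le H_0\wedge t_0,\quad\tau<H_N,\quad\tau\ge T_n-T(Y_\tau)-W-C\},
\]
which is determined by the path up to time $\tau$.

We claim that $\cE(W)\subset\mathcal A$, $Q$-almost surely. On $\cE(W)$ we have $H_0\le t_0$. Since $\uu(\cdot,0)\ge\uu(0,0)\ge n^{-1/\kappa}$ for large $n$, it follows that $\tau\le H_0$. Choose $k$ with $H_{k+1}\le\tau\le H_k$. Then $Y_\tau\ge z_k$, and
\[
\tau\ge H_{k+1}\ge T_n-T_{k+1}-W\ge T_n-T(Y_\tau)-W-C .
\]
This proves the claim.

On $\mathcal A$ we have $e^{(\beta-\eta)\tau}\ge e^{-CW}w(Y_\tau)/w(z_n)$. Lemma \ref{l:basic}(1) and the strong Markov property give $Q(\mathcal A)=E_{z_n}[e^{\eta\tau}w(Y_\tau);\mathcal A]/w(z_n)$. Therefore, by \eqref{eq:FK},
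\[
\uu(t_0,z_n)\ge cn^{-1/\kappa}E_{z_n}[e^{\beta\tau};\mathcal A]\ge cn^{-1/\kappa}e^{-CW}Q(\cE(W))\ge e^{-K'},\qquad K'=CK .
\]
By monotonicity, $\uu(t_0,\cdot)\ge e^{-K'}$ on $[0,z_n]$.

\textit{Reaching the level $h$.} Fix $h'\in(h,1)$, and let $c_1>0$ be the infimum of $f(u)/u$ on $(0,h']$. Put $s_1=(K'+C_1)/c_1$. Let $\tau'$ be the first time $s$ with $\uu(t_0+s_1-s,Y_s)\ge h'$. By \eqref{eq:FK} at $\tau'\wedge s_1$,
\[
1\ge\uu(t_0+s_1,y)\ge h'P_y(\tau'\le s_1)+e^{C_1}P_y(\tau'>s_1,\ Y_{s_1}\le z_n).
\]
So the last probability is at most $e^{-C_1}$. By \eqref{eq:fast}, also $P_y(Y_{s_1}>z_n)\le e^{-C_1}$ for $y\le z_n-Cs_1$. For such $y$ we get $\uu(t_0+s_1,y)\ge h'(1-2e^{-C_1})$, which is at least $h$ if $C_1$ is large. Monotonicity in time completes the proof.
\end{proof}

\subsection{Extinction and speed}

\begin{theorem}[extinction and speed for all reaction rates]\label{thm:speed}
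Under Assumption \ref{as:erg}, almost surely:
\begin{itemize}
\item[(1)] if $\beta\le\lambda_0$, then $\sup_xu(t,x)\to0$;
\item[(2)] if $\beta>\lambda_0$, then $X(t)/t\to c^*$. If moreover $\beta\le\beta_1$, then $c^*=(\beta-\lambda_0)/\gamma(\lambda_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Here $\lambda_0>0$. We first show that $\lambda_0$ is not an eigenvalue. Otherwise there is a positive radial ground state $\phi$, with $\phi(0)=1$, $\phi'(0+)=0$ and $\phi,\phi'\in L^2(V\,dy)$. With $w=w_{\lambda_0}$, the Wronskian $V(w\phi'-\phi w')$ is the constant $r_0>0$. So $\phi/w$ increases, which gives $w\le\phi$ and $|w'|\le C\phi$. The Wronskian is then integrable over $(0,\infty)$, a contradiction.

The spectral theorem now gives $\|e^{\beta t}\mathcal P_tu_0\|_2\to0$. Integration along a ray gives $\|v\|_\infty^2\le2\|v\|_2\|v'\|_2$, so $\mathcal P_1$ maps $L^2$ boundedly into $L^\infty$. Since $u\le e^{\beta t}\mathcal P_tu_0$, part (1) follows.

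(2) Take $\eta=\eta^*$ and $N=\infty$, so that $T_n/z_n\to1/c^*$. By Proposition \ref{p:front}, it suffices to make $\limsup K/n$ arbitrarily small.

Let $\beta>\beta_1$. Equality in \eqref{eq:balance} and the ergodic theorem show that the partial sums of $m_k-t_k$ up to $n$ are $o(n)$. The $\xi_k$ have bounded variances by Lemma \ref{l:basic}(4). Kolmogorov's inequality gives $Q(\cE(\delta n))\to1$ for every $\delta>0$.

Let $\beta\le\beta_1$, so that $\eta^*=\lambda_0$. Fix $\delta$ and $J$, and choose $L$ with $\bP(\lambda(0,L)\le\lambda_0+\delta)>0$. Split $\{1,\dots,n\}$ into $J$ nearly equal intervals. By the ergodic theorem, for large $n$ each contains an index as required in Lemma \ref{l:trap}. Also $\Upsilon=o(n)$, by \eqref{eq:balance}. Hence $K\le C(\delta+1/J)n+o(n)$.
\end{proof}

\subsection{The front to second order}

Let $Z(t)$ be the first $y$ with $w_{\eta^*}(y)=e^{-(\beta-\eta^*)t}$.

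\begin{theorem}[Gaussian regime]\label{thm:gauss}
Let Assumption \ref{as:iid} hold, and let $\beta\ge\beta_1$. Almost surely,
\[
X(t)=Z(t)+O(\ln t)\quad\text{if }\beta>\beta_1,\qquad\quad X(t)=Z(t)+O(\ln^Ct)\quad\text{if }\beta=\beta_1 .
\]
In both cases $(X(t)-c^*t)/\sqrt t$ converges in law under $\bP$ to a centered Gaussian with variance
\[
\frac{c^*\,\Sigma^2(\eta^*)}{\gamma(\eta^*)^2\,\bE\ell_1}>0 .
\]
\end{theorem}

\begin{proof}
Let $\beta>\beta_1$, and take $\eta=\eta^*$ and $N=\infty$. By Lemma \ref{l:basic}(4), Lemma \ref{l:tube} applies with a constant $B$. The variables $m_k-t_k$ are centered. By Lemma \ref{l:mart} and the maximal form of Azuma's inequality, they can be replaced by martingale differences at the cost of a bounded change in each $O_j$, and then
\[
\bE\big[\exp(cO_j^2/R_j)\mid\mathcal F_{1+\max I_j}\big]\le2 .
\]
The number of blocks is at most $C\ln n$. So $\bP(\Theta>C_1\ln n)\le n^{-2}$, with $C_1$ independent of $R$.

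Take $R=\lceil C_0C_1B^4\ln n\rceil$. By Lemma \ref{l:tube} and the Borel-Cantelli lemma, $K=O(\ln n)$ almost surely. All cells are strict, so $t_k\ge c$. Proposition \ref{p:front} now gives $X(t)=Z(t)+O(\ln t)$.

Let $\beta=\beta_1$, and take $\eta=\lambda_0$ and $N=\lceil n\ln n\rceil$. By Lemma \ref{l:lif}(1), Lemma \ref{l:avg} applies with $\varrho=0$ and $\eps_n=c_0\ln^{-2}n$, for small $c_0$. Lemma \ref{l:basic}(4) allows $B=C\ln^4n$. Since $\bar m=\bar a/(\beta-\lambda_0)$, \eqref{eq:avg} gives $O_j\le C\sqrt{R_j}\ln^{13}n$.

So $\Theta$, $R$ and $K$ can all be bounded by a power of $\ln n$. By Lemma \ref{l:avg}, the truncation changes $T_n$ by $O(1)$, and $\sum_It_k\ge c|I|$ whenever $|I|\ge\ln^{27}n$. Proposition \ref{p:front} gives $X(t)=Z(t)+O(\ln^Ct)$.

Finally, let $n(t)$ be the index of the cell containing $Z(t)$. Then $n(t)\sim c^*t/\bE\ell_1$. Since $\beta-\eta^*=c^*\gamma(\eta^*)$, the definition of $Z(t)$ gives
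\[
Z(t)-c^*t=-\frac1{\gamma(\eta^*)}\sum_{k\le n(t)}\big(a_k(\eta^*)-\gamma(\eta^*)\ell_k\big)+O(1).
\]
Lemma \ref{l:clt} completes the proof.
\end{proof}

\begin{theorem}[trapped regime]\label{thm:delay}
Let Assumptions \ref{as:iid} and \ref{as:reg} hold, and let $\lambda_0<\beta<\beta_1$. With $\eps(t)$ as in \eqref{eq:Lambda}, almost surely
\[
X(t)=\frac{\beta-\lambda_0}{\gamma(\lambda_0)}\,t-(A+o(1))\,t\,\eps(t),\qquad A=\frac{\beta_1-\beta}{(\beta_1-\lambda_0)\gamma(\lambda_0)} .
\]
\end{theorem}

\begin{proof}
Fix a small $\delta>0$. By Lemma \ref{l:lif}(2) and regular variation, $\eps_n=(1-\delta)\eps(n)$ satisfies \eqref{eq:good}. Apply Lemma \ref{l:avg} with $\varrho=1-\delta$. Thus $\eta_n=\lambda_0+e_n$, where $e_n=(1-\delta)^2\eps(n)$.

We have $\bar a=\gamma(\lambda_0)\bE\ell_1$ and $\bar m=\bar a/(\beta_1-\lambda_0)$. Also $z_n=n\bE\ell_1+O(n^{2/3})$ almost surely. So \eqref{eq:avg} gives
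\begin{equation}\label{eq:Tn}
T_n=n\,\frac{\bar a-e_n\bar m}{\beta-\lambda_0-e_n}+o(ne_n)=\frac{z_n}{c^*}\Big(1+\frac{A+o(1)}{c^*}\,e_n\Big).
\end{equation}

Split $\{1,\dots,n\}$ into $J=\lceil\ln^3n\rceil$ nearly equal intervals. The inequality \eqref{eq:balance} is strict, so \eqref{eq:avg} gives $\Upsilon=0$ for large $n$.

By Lemma \ref{l:lif}(3), a window of $L\le C\ln n$ cells has eigenvalue at most $\lambda_0+(1+\delta)\eps(n)$ with probability at least $n^{-1+c_\delta}$, for some $c_\delta>0$. Each interval contains at least $n/\ln^5n$ disjoint windows. By the Borel-Cantelli lemma, for large $n$ each interval contains a window of this kind. Its eigenvalue is at most $\eta_n+3\delta\eps(n)$.

Lemma \ref{l:trap} now gives
\[
K\le C\delta\,n\eps(n)+Cn/\ln^3n+C\ln^4n\le C\delta\,n\eps(n)
\]
for large $n$, where $C$ does not depend on $\delta$. Insert this and \eqref{eq:Tn} into Proposition \ref{p:front}. Since $\eps(\cdot)$ is slowly varying, we obtain
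\[
\limsup_{t\to\infty}\Big|\frac{c^*t-X(t)}{t\,\eps(t)}-A\Big|\le C\delta .
\]
Let $\delta\to0$ along a sequence.
\end{proof}

\section{Explicit formulas}\label{s:ex}

\begin{remark}[comparison with \cite{FHT}]\rm
In our notation the constant of \cite{FHT} is $\beta_c=\max(\lambda_0,\gamma(0)/|\gamma'(0-)|)$. The function $F$ in the proof of Lemma \ref{l:gamma} is strictly decreasing. Hence $\beta_c=\gamma(0)/|\gamma'(0-)|\ge\beta_1$, with equality exactly when $\lambda_0=0$.

For $\beta>\beta_c$ we have $\eta^*<0$, and \eqref{eq:speed} agrees with the formula of \cite{FHT}, which minimizes over $\eta\le0$. If $0<\lambda_0<\beta<\beta_c$, then $\eta^*>0$, and that formula would overestimate the speed. Note also that $\lambda_0<\pi^2/(8\ol^{\,2})$ however large the degrees are.
\end{remark}

\begin{corollary*}
\end{corollary*}
\vspace{-\baselineskip}

\begin{proposition}\label{p:explicit}
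Let Assumption \ref{as:iid} hold, and put $\varkappa=\bE[1/b_1]$. Then
\[
\beta_c=\frac{\bE\ln b_1}{\bE\ell_1^2+2(\bE\ell_1)^2\varkappa/(1-\varkappa)} .
\]
If degree $2$ has positive probability, then $\lambda_0=0$ and $\beta_1=\beta_c$. In this case $c^*=\beta\,\bE\ell_1/\bE\ln b_1$ for all $0<\beta\le\beta_c$.
\end{proposition}

\begin{proof}
For $\eta<0$, \eqref{eq:ric} and stationarity give
\[
\bE a_1=\bE\ln b_1+\bE\ln\Big(\cc_1-\frac{2\eta\sn_1}{b_1r_1}\Big).
\]
By \eqref{eq:zero}, $\bE[1/r_1]=\bE\ell_1/(1-\varkappa)$ at $\eta=0$. The variable $r_1$ is independent of the first cell and decreases to its value at $0$ as $\eta\uparrow0$. Dominated convergence therefore gives
\[
\bE m_1(0)=\bE\ell_1^2+2(\bE\ell_1)^2\varkappa/(1-\varkappa).
\]
The rest follows from Theorems \ref{thm:threshold} and \ref{thm:speed}.
\end{proof}

The function $\eps(t)$ is read off from \eqref{eq:Lambda}:
\[
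\eps(t)\sim\begin{cases}
\dfrac{\pi^2\nu^2}{8\ln^2t}&\text{if }\ub=1,\\[3mm]
\dfrac{\pi^2\theta\cot\theta}{2\ol^{\,2}}\,\dfrac{\ln^2p(0)}{\ln^2t}&\text{if }\ub\ge2\text{ and }p(0)>0,\\[3mm]
\dfrac{2\pi^2a^2\theta\cot\theta}{\ol^{\,2}}\,\dfrac{(\ln\ln t)^2}{\ln^2t}&\text{if }\ub\ge2\text{ and }p(s)\asymp s^a,\ a>0 .
\end{cases}
\]
For example, let all lengths be $1$, and let each generation have degree $2$ or $3$ with probability $1/2$. Then $\lambda_0=0$, $\nu=\ln2$ and $\beta_1=\beta_c=(\ln2)/14$. For $0<\beta<\beta_1$, almost surely
\[
X(t)=\frac{2\beta}{\ln2}\,t-\Big(1-\frac{14\beta}{\ln2}+o(1)\Big)\frac{\pi^2\ln2}4\,\frac t{\ln^2t}.
\]
For $\beta\ge\beta_1$ the second-order term is Gaussian, of order $\sqrt t$.

\end{document}
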